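\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ux}{\underline{x}}
\newcommand{\mS}{\mathbb S}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mN}{\mathbb N}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Fischer decomposition by counting monomials]{Monogenic Fischer decomposition in several variables by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\'avi\v cka and Sou\v cek used representation theory to establish the Fischer decomposition of spinor valued polynomials in $k$ vector variables of $\mR^m$ for $m\geq 2k$. We give a short self-contained proof which needs only linear algebra and a count of monomials. It works for $m\geq 2k-1$, the range conjectured by Colombo, Sabadini, Sommen and Struppa. We also show that the decomposition fails in all smaller dimensions.
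\end{abstract}

\maketitle

\section{Introduction}

The classical Fischer decomposition writes a polynomial on $\mR^m$, in exactly one way, as a finite sum $\sum_p |x|^{2p}H_p$ with harmonic polynomials $H_p$. For polynomials with values in the spinor space $\mS$ there is a finer expansion $\sum_p\ux^pM_p$, in which $\ux$ is the Clifford vector variable and the $M_p$ solve the Dirac equation, see \cite{DSS}.

In Clifford analysis of several variables, one works with $k$ vector variables and $k$ Dirac operators
$$\ux_j=\sum_{s=1}^m e_sx_{sj},\qquad \partial_{\ux_j}=\sum_{s=1}^m e_s\partial_{x_{sj}},\qquad j=1,\ldots,k.$$
They act on $\cP\otimes\mS$, where $\cP$ is the algebra of complex polynomials in the $mk$ coordinates $x_{sj}$. The common kernel of the Dirac operators is the space $\cM$ of \emph{monogenic} polynomials.

The shape of the Fischer decomposition in this setting was predicted by F.~Colombo, I.~Sabadini, F.~Sommen and D.~Struppa \cite[Conj.\ 4.2.1]{CSSS}, for $m\geq 2k-1$. P.~Van Lancker \cite{VL} settled the case $k=2$, and R.~L\'avi\v cka and V.~Sou\v cek \cite[Theorem 1.1]{LS} treated all $k$ in the stable range $m\geq 2k$. The proof in \cite{LS} rests on separation of variables for scalar polynomials, on the decompositions of harmonic and monogenic polynomials under $Spin(m)\times\mathfrak{gl}(k)$, and on the rules of Klimyk and Pieri. Later, the scalar decomposition was proved for $m\geq 2k-1$ by means of generalized Verma modules \cite{Lav}, and this bound was shown to be sharp \cite{Bed}. The spinor case with $m=2k-1$ is left open in \cite{Lav}, and we are not aware of an earlier proof of it for general $k$.

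Our aim is an elementary proof of the following statement, which contains the theorem of \cite{LS}.

\begin{thm}\label{t_main}
Let $r^2_{ij}=\sum_{s=1}^m x_{si}x_{sj}$, and let $\ux_J$ be the product, in increasing order, of the variables $\ux_j$ with $j\in J$. If $m\geq 2k-1$, then
\begin{equation}\label{e_main}
\cP\otimes\mS=\bigoplus_{J,\{n_{ij}\}}\Big(\prod_{1\leq i\leq j\leq k}r_{ij}^{2n_{ij}}\Big)\ux_J\,\cM,
\end{equation}
where $J$ runs through the subsets of $\{1,\ldots,k\}$ and each $n_{ij}$, $i\leq j$, runs through $\mN_0$.
\end{thm}

It is a standard fact that the summands in \eqref{e_main} span $\cP\otimes\mS$. Directness therefore follows once we know that $\cM$ is not too large. We get the required bound by giving $x_{sj}$ the weight $(s+1-2j)^2$ and looking at a heaviest monomial of a monogenic polynomial (Lemma \ref{l_key}). Neither the scalar decomposition nor any representation theory is used, and no result of the cited papers enters the proof.

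Two ingredients are borrowed. The spanning argument (Lemma \ref{l_span}) is the usual one with the Fischer inner product, as in \cite{LS}. The idea of passing to leading monomials comes from the theory of Gr\"obner bases, and it has been applied to the scalar polynomials $r^2_{ij}$ before. R.~Howe, E.-C.~Tan and J.~Willenbring \cite[Appendix]{HTW} obtain scalar separation of variables for $m\geq 2k$ in this way, by showing that the $r^2_{ij}$ form a regular sequence. A.~Conca and V.~Welker \cite{CoW} construct, for $m\geq 2k-3$, a term order in which the $r^2_{ij}$ with $i<j$ have pairwise coprime leading monomials. Our grouping of the pairs $(i,j)$ by the value of $i+j$ is theirs, with the diagonal added. The additional observation made here is that one explicit weight also picks out a single term in each Dirac operator. The coefficient of this term is invertible, so the argument applies directly to spinors.

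Section 2 fixes the notation and Section 3 contains the count of monomials. Theorem \ref{t_main} is proved in Section 4. Two complements, a dimension formula for $\cM$ and the necessity of the condition $m\geq 2k-1$, are given in Section 5.

\section{Preliminaries and notations}

\subsection{Clifford algebra and spinors}
The complex Clifford algebra $\cC_m$ has generators $e_1,\ldots,e_m$ and relations $e_se_t+e_te_s=-2\delta_{st}$. In particular, every $e_s$ is invertible. All we use about the spinor space $\mS$ is that it is a non-zero finite dimensional $\cC_m$-module, so the parity of $m$ plays no role in the proof of Theorem \ref{t_main}. With $\Delta_{ij}=\sum_{s=1}^m\partial_{x_{si}}\partial_{x_{sj}}$, the Clifford relations give
\begin{equation}\label{e_rel}
\ux_i\ux_j+\ux_j\ux_i=-2r^2_{ij},\qquad
\partial_{\ux_i}\partial_{\ux_j}+\partial_{\ux_j}\partial_{\ux_i}=-2\Delta_{ij}.
\end{equation}

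Let $\cP_\ell$ consist of the homogeneous polynomials of total degree $\ell$, with $\cP_\ell=0$ for $\ell<0$, and put $\cM_\ell=\cM\cap(\cP_\ell\otimes\mS)$. As the Dirac operators are homogeneous, $\cM=\bigoplus_\ell\cM_\ell$. We abbreviate an index $(J,\{n_{ij}\})$ of the sum \eqref{e_main} by $\tau$ and write
$$X_\tau=\Big(\prod_{i\leq j}r_{ij}^{2n_{ij}}\Big)\ux_J,\qquad |\tau|=|J|+2\sum_{i\leq j}n_{ij},$$
where $\ux_\emptyset=1$. Thus $X_\tau$ is homogeneous of degree $|\tau|$.

\subsection{Fischer inner product}\label{ss_fischer}
Averaging over the finite group generated by $e_1,\ldots,e_m$ yields a Hermitian inner product $(\cdot,\cdot)$ on $\mS$ for which each $e_s$ is unitary, that is, $e_s^*=e_s^{-1}=-e_s$. In multiindex notation, the Fischer inner product on $\cP\otimes\mS$ is
$$\Big\langle\sum_\alpha x^\alpha u_\alpha,\sum_\alpha x^\alpha v_\alpha\Big\rangle=\sum_\alpha\alpha!\,(u_\alpha,v_\alpha),\qquad u_\alpha,v_\alpha\in\mS.$$
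It is positive definite and makes $\partial_{x_{sj}}$ the adjoint of multiplication by $x_{sj}$. Hence the adjoint of $\ux_j$ is $-\partial_{\ux_j}$.

\section{Decomposition of monomials}

In Sections 3 and 4 we assume that $m\geq 2k-1$. This is exactly what is needed to define
$$y_{ij}:=x_{i+j-1,\,j},\qquad 1\leq i,j\leq k.$$
These are $k^2$ distinct coordinates. For instance, when $k=3$ and $m=5$,
$$(x_{sj})=\begin{pmatrix}
y_{11}&*&*\\
y_{21}&y_{12}&*\\
y_{31}&y_{22}&y_{13}\\
{*}&y_{32}&y_{23}\\
{*}&*&y_{33}
\end{pmatrix}.$$
Call a monomial in the coordinates $x_{sj}$ \emph{reduced} if it is divisible by no $y_{jj}$ and by no product $y_{ij}y_{ji}$ with $i<j$. Let $N_\ell$ be the number of reduced monomials of degree $\ell$.

\begin{lemma}\label{l_count}
For every $\ell\in\mN_0$, we have $\dim\cP_\ell=\sum_\tau N_{\ell-|\tau|}$.
\end{lemma}

\begin{proof}
To $\tau=(J,\{n_{ij}\})$ attach the monomial
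$$Y_\tau=\prod_{i\leq j}(y_{ij}y_{ji})^{n_{ij}}\prod_{j\in J}y_{jj}$$
of degree $|\tau|$. Let $\mu$ be any monomial and let $a_{ij}$ be the exponent of $y_{ij}$ in $\mu$. The quotient $\mu/Y_\tau$ is a reduced monomial if and only if
$$n_{ij}=\min(a_{ij},a_{ji})\ \ (i<j),\qquad n_{jj}=\lfloor a_{jj}/2\rfloor,\qquad J=\{j\mid a_{jj}\text{ is odd}\}.$$
So every monomial is, in exactly one way, the product of some $Y_\tau$ and a reduced monomial.
\end{proof}

\section{Monogenic Fischer decomposition}

\subsection{Coefficients of monogenic polynomials}
The next lemma is the main step.

\begin{lemma}\label{l_key}
In every non-zero $P\in\cM$, some reduced monomial has a non-zero coefficient. Consequently, $\dim\cM_\ell\leq N_\ell\dim\mS$.
\end{lemma}

\begin{proof}
For a monomial $\mu=x^\alpha$, put $c(\mu)=(\partial^\alpha P)(0)\in\mS$. This is $\alpha!$ times the coefficient of $\mu$ in $P$. We have $\partial_{\ux_j}P=0$ and, by \eqref{e_rel}, also $\Delta_{ij}P=0$. Differentiating these equations at the origin, we obtain
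\begin{equation}\label{e_coef}
\sum_{s=1}^m e_s\,c(x_{sj}\nu)=0,\qquad \sum_{s=1}^m c(x_{si}x_{sj}\nu)=0
\end{equation}
for all $i,j$ and all monomials $\nu$.

Define the weight of a coordinate by
$$w(x_{sj})=(s+1-2j)^2,$$
and extend it to monomials by $w(\mu\nu)=w(\mu)+w(\nu)$. Then
$$w(x_{si}x_{sj})=2(s+1-i-j)^2+2(i-j)^2.$$
As $s$ varies, the unique lightest of the coordinates $x_{sj}$ is thus $y_{jj}$ (for $s=2j-1$), and the unique lightest of the products $x_{si}x_{sj}$ is $y_{ij}y_{ji}$ (for $s=i+j-1$).

Among the finitely many monomials with $c(\mu)\neq0$, choose $\mu$ of the largest weight. Then $c$ vanishes on all heavier monomials. If $\mu=y_{jj}\nu$, the first equation in \eqref{e_coef} reduces to $e_{2j-1}c(\mu)=0$. If $\mu=y_{ij}y_{ji}\nu$, the second one reduces to $c(\mu)=0$. Both contradict $c(\mu)\neq 0$, so $\mu$ is reduced.

It follows that the linear map $\cM_\ell\to\mS^{N_\ell}$ which records the coefficients of the reduced monomials is injective.
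\end{proof}

\subsection{A proof of Theorem \ref{t_main}}
We first recall why the summands span. This part is valid for all $m$ and $k$.

\begin{lemma}\label{l_span}
For every $\ell\in\mN_0$, the linear map
$$\Phi_\ell:\bigoplus_\tau\cM_{\ell-|\tau|}\to\cP_\ell\otimes\mS,\qquad (M_\tau)_\tau\mapsto\sum_\tau X_\tau M_\tau,$$
defined on the external direct sum, is surjective.
\end{lemma}

\begin{proof}
By Subsection \ref{ss_fischer}, an element of $\cP_\ell\otimes\mS$ is orthogonal to all the spaces $\ux_j(\cP_{\ell-1}\otimes\mS)$ precisely when it is monogenic. Hence
$$\cP_\ell\otimes\mS=\cM_\ell+\sum_{j=1}^k\ux_j(\cP_{\ell-1}\otimes\mS).$$
Iteration shows that $\cP_\ell\otimes\mS$ is spanned by the spaces $\ux_{j_1}\cdots\ux_{j_p}\cM_{\ell-p}$ with $p\geq0$. The scalars $r^2_{ij}$ commute with the vector variables, so \eqref{e_rel} allows us to sort the factors of $\ux_{j_1}\cdots\ux_{j_p}$ and to replace $\ux_j^2$ by $-r^2_{jj}$. This turns the product into a linear combination of the $X_\tau$ with $|\tau|=p$.
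\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Lemmas \ref{l_key} and \ref{l_count} give
\begin{equation}\label{e_dim}
\sum_\tau\dim\cM_{\ell-|\tau|}\leq\sum_\tau N_{\ell-|\tau|}\dim\mS=\dim(\cP_\ell\otimes\mS).
\end{equation}
The surjection $\Phi_\ell$ of Lemma \ref{l_span} is therefore a bijection. Taking the sum over all $\ell$ yields \eqref{e_main}.
\end{proof}

\section{Dimension formula and sharpness}

\subsection{Dimensions of spherical monogenics}
The proof also tells us which coefficients of a monogenic polynomial can be chosen freely.

\begin{thm}\label{t_dim}
Let $m\geq 2k-1$. Prescribe a coefficient in $\mS$ for each reduced monomial, with only finitely many of them non-zero. Then exactly one monogenic polynomial has these coefficients. In particular,
$$\sum_{\ell\geq0}\dim\cM_\ell\;t^\ell=\dim\mS\;\frac{(1-t^2)^{k(k-1)/2}}{(1-t)^{k(m-1)}}.$$
\end{thm}

\begin{proof}
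Since $\Phi_\ell$ is bijective, \eqref{e_dim} is an equality, and hence an equality term by term. The term with $|\tau|=0$ shows that the injection $\cM_\ell\to\mS^{N_\ell}$ from Lemma \ref{l_key} is onto. In the series $\sum_\ell N_\ell t^\ell$, each pair $y_{ij},y_{ji}$ with $i<j$ contributes the factor $(1-t^2)/(1-t)^2$, each $y_{jj}$ contributes $1$, and each of the other $mk-k^2$ coordinates contributes $1/(1-t)$.
\end{proof}

For $k=2$ the series equals $\dim\mS\,(1+t)/(1-t)^{2m-3}$, in agreement with the initial data found by T.~Sala\v c \cite[Theorem 2]{Sal}.

\subsection{Smaller dimensions}
We end with the spinor counterpart of the sharpness result in \cite{Bed}.

\begin{thm}\label{t_sharp}
If $1\leq m\leq 2k-2$, then the sum in \eqref{e_main} is not direct.
\end{thm}

\begin{proof}
Multiplication by $X_\tau$ is injective because $\ux_j^2=-r^2_{jj}$. So it suffices to find a relation $\sum_\tau X_\tau M_\tau=0$ with monogenic $M_\tau$, not all zero. Let $h=\lfloor m/2\rfloor$ and, for $a=1,\ldots,h$, put
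$$z_{aj}=x_{2a-1,j}+\ii x_{2a,j},\qquad f_a=\tfrac12(e_{2a-1}-\ii e_{2a}),\qquad g_a=\tfrac12(e_{2a-1}+\ii e_{2a}).$$
Then $\ux_j=\sum_a(z_{aj}f_a+\bar z_{aj}g_a)$, with the extra term $x_{mj}e_m$ if $m$ is odd. The $g_a$ anticommute and have square zero, so they annihilate a common non-zero $v\in\mS$. For any polynomial $F$ in the $z_{aj}$ we have
$$\partial_{\ux_j}(Fv)=2\sum_a\frac{\partial F}{\partial z_{aj}}\,g_av=0,$$
that is, $Fv\in\cM$.

Over the field of rational functions in the $z_{aj}$, the $h$ equations $\sum_jz_{aj}A_j=0$ have at least $k-h$ linearly independent solutions $A=(A_1,\ldots,A_k)$. Clearing denominators, we take them to be polynomial. For such a solution, $\underline A:=\sum_jA_j\ux_j$ is a combination, with coefficients in $\cP$, of the $g_a$ and, if $m$ is odd, of $e_m$.

If $m$ is even, then $k-h\geq1$. A non-zero solution $A$ gives the relation
$$\sum_j\ux_j(A_jv)=\underline A\,v=0.$$

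If $m$ is odd, then $k-h\geq2$. Take independent solutions $A$ and $B$, so that the minors $C_{ij}=A_iB_j-A_jB_i$ do not all vanish. On the span of $v$ and $e_mv$, which is stable under $e_m$, all the $g_a$ act as zero. Hence $\underline A\,\underline B\,v=\underline B\,\underline A\,v$, and \eqref{e_rel} gives the relation
\[
0=\sum_{i<j}C_{ij}(\ux_i\ux_j-\ux_j\ux_i)v=2\sum_{i<j}\big(\ux_i\ux_j+r^2_{ij}\big)(C_{ij}v).\qedhere
\]
\end{proof}

\end{document}
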